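\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tl}{\mathbb T}
\newcommand{\Pl}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Huno}{\mathcal H^1}
\newcommand{\ud}{\mathrm d}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\flt}{\mathrm{flat}}
\newcommand{\fla}{\stackrel{\mathrm{flat}}{\rightarrow}}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Edge dislocations without separation]{Coarse-graining of edge dislocations in the triangular lattice without separation assumptions}
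\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alicandro, De Luca, Lazzaroni, Palombaro and Ponsiglione computed the $\Gamma$-limit of a linearized model for edge dislocations on the triangular lattice of spacing $\ep$, for finitely many dislocations and under a separation assumption. We remove both restrictions. We treat $N_\ep$ geometrically necessary dislocations for $1\le N_\ep\ll 1/\ep$, a range which includes strain gradient plasticity and small angle grain boundaries.

Without separation the limit changes: dislocations split into partials, and the self-energy of a unit Burgers vector drops by one third. Under a bound on the total number of dislocations we find an explicit one-parameter family of $\Gamma$-limits joining the separated and the unconstrained case.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
In the discrete theory of Ariza and Ortiz \cite{AO}, a crystal is described by a displacement $u$ on the nodes of a lattice and a lattice valued slip $\sigma$ on its bonds. Dislocations sit in the cells around which $\sigma$ has nonzero circulation. For nearest neighbor springs on the triangular lattice $\ep\Tl$ the energy is
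\[
F_\ep(u,\sigma)=\frac1{2\ep^2}\sum_{|i-j|=\ep}\big[(u(j)-u(i)-\sigma(i,j))\cdot(j-i)\big]^2 .
\]
Its $\Gamma$-limit at the scale $\ep^2|\log\ep|$ was found in \cite[Theorem 1.1]{ADLPP}. It equals $\frac{\sqrt3}2\sum_k\ffi_0(b^k)$, where $b^k\in\Tl$ are the limiting Burgers vectors and $\ffi_0$ is a hexagonal norm. That theorem assumes \emph{mild separation}: dislocated triangles touch neither each other nor the boundary. Its authors observe that otherwise every triangle can be dislocated at no cost. They also ask about the regime $\ep^2|\log\ep|^2$ and that of grain boundaries. Here we drop the separation assumption and treat all the scales $\ep^2N_\ep|\log(\ep N_\ep)|$ with $1\le N_\ep\ll1/\ep$, that is, all energies from order $\ep^2|\log\ep|$ up to $o(\ep)$.

The energy sees only the component of $\sigma(i,j)$ along the bond. For this reason, lattice slips can imitate slips in a finer lattice $\Pl$, in which $\Tl$ has index three. The new Burgers vectors are those of \emph{partial dislocations}, which are joined by rows of dislocated triangles storing no energy. We discard such rows by passing to a \emph{reduced} dislocation measure, and prove compactness and $\Gamma$-convergence for it, with no constraint and no added core energy. The limit density is a different hexagonal norm $\ffi_1$, with $\ffi_1(e_1)=\frac23\ffi_0(e_1)$.

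We also determine how the limit passes from $\ffi_0$ to $\ffi_1$. Suppose that the total number of dislocations is at most $M_\ep$, and for simplicity that $N_\ep=1$ and $M_\ep=\ep^{-\alpha+o(1)}\to\infty$. Then the density is the norm $\ffi_\alpha$ in \eqref{phia}, whose unit ball changes from a hexagon to a dodecagon at $\alpha=3/4$. In particular, the theorem of \cite{ADLPP} holds with this bound in place of mild separation if and only if $\alpha=0$. The unreduced measures are compact if and only if $M_\ep\ll\ep^{-1/2}$. Under mild separation itself, we obtain the $\Gamma$-limit at all the scales above (Theorem \ref{second}).

The closest results for many dislocations concern the core radius approach. Strain gradient plasticity was derived in \cite{GLP}, and linearized polycrystals in \cite{FPP}, for well separated dislocations. Separation was replaced by a core energy in \cite{DGP} for $N_\ep=1$ and in \cite{Gi} for $N_\ep=|\log\ep|$. For the Read--Shockley law in a nonlinear semi-discrete model see \cite{LL,FGS,ST}. Its leading constant was computed for a prescribed lattice wall in \cite{GT}, and for a model with pair interactions in \cite{GrT}. A nonlinear lattice model with separated dislocations is studied in \cite{ADPP}, and partial dislocations in a different discrete model in \cite{BCGO}.

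Our lower bound uses the ball construction of Jerrard and Sandier \cite{J,S}, and the removal of neutral clusters as in \cite{DGP,Gi}. There are two further ingredients. Proposition \ref{binding} shows that the elastic energy alone controls the mass of the reduced measure. Lemma \ref{korn} is a Korn inequality outside $n$ holes, with a variable rotation whose total variation grows only like $\sqrt n$; it allows us to run the ball construction through arbitrarily thin annuli. Both rest on the fact that $n$ points cluster at only $O(n)$ places and scales, which is familiar in computational geometry \cite{CK}. Two borderline cases that we do not treat are described in Section \ref{final}.

\bigskip
\paragraph{\bf Notation.}
We write $a^\perp=Ja=(-a_2,a_1)$ and $A_{r,R}(p)=B_R(p)\setminus\overline B_r(p)$. The counterclockwise unit tangent to a circle is $\tau$. The operators $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Curl$ act row by row, and $\Delta^{-1}$ is the logarithmic potential. Thus $\Curl\nabla^\perp\Delta^{-1}\mu=\mu$, $\Curl(\omega J)=-\nabla\omega$, and
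\begin{equation}\label{parts}
\langle\Curl\beta,\xi\rangle=-\int\beta^\sym:\nabla^\perp\xi\,\ud x\qquad\text{for every }\xi\in C_c^\infty\text{ with }\operatorname{div}\xi=0 .
\end{equation}
For a norm $f$ and a vector measure $\mu$, we denote by $f(\mu)$ the measure $f(\frac{\ud\mu}{\ud|\mu|})|\mu|$. Constants $C$ never depend on $\ep$, which is always taken small enough.

\section{The model and the main results}

\paragraph{\bf Reference lattice.}
Let $\nu=(\frac12,\frac{\sqrt3}2)$, $\eta=\nu-e_1$ and $\Tl=\operatorname{span}_\Z\{e_1,\nu\}$. Fix a bounded open set $\Omega\subset\R^2$ with Lipschitz boundary. Let $\T_\ep(\Omega)$ be the family of the closed elementary triangles of $\ep\Tl$ contained in $\Omega$. Their union is $\Omega_\ep$, its interior is $U_\ep$, and $x_T$ is the barycenter of $T$. We set $\Omega^0_\ep=\Omega_\ep\cap\ep\Tl$ and $\Omega^1_\ep=\{(i,j)\in\Omega^0_\ep\times\Omega^0_\ep:|i-j|=\ep\}$.

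\medskip
\paragraph{\bf Slips, dislocation measures, energy.}
For $u:\Omega_\ep^0\to\R^2$ let $\ud u(i,j)=u(j)-u(i)$. For an antisymmetric $z:\Omega^1_\ep\to\R^2$ let $\ud z(T)=z(i,j)+z(j,k)+z(k,i)$, where $i,j,k$ are the vertices of $T$ in counterclockwise order. A \emph{slip} is an antisymmetric map $\sigma:\Omega_\ep^1\to\ep\Tl$. Following \cite{ADLPP}, we put
\[
\mu[\sigma]=-\sum_{T\in\T_\ep(\Omega)}\ud\sigma(T)\delta_{x_T},\qquad
F_\ep(u,\sigma)=\frac1{2\ep^2}\sum_{(i,j)\in\Omega^1_\ep}\big[(\ud u-\sigma)(i,j)\cdot(j-i)\big]^2 .
\]
Let $Y_\ep(\Omega)$ be the set of all the measures $\mu[\sigma]$. For $\mu\in Y_\ep(\Omega)$ let
\[
\F_\ep(\mu)=\inf\{F_\ep(u,\sigma):\mu[\sigma]=\mu\}.
\]
The class $X_\ep(\Omega)$ considered in \cite{ADLPP} consists of the $\mu\in Y_\ep(\Omega)$ such that
\begin{equation}\label{MS}\tag{MS}
\text{the triangles with $\mu(T)\ne0$ are disjoint from each other and from $\partial\Omega_\ep$.}
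\end{equation}
The flat norm $\|\mu\|_\flt$ is the supremum of $|\int\phi\,\ud\mu|$ over $\phi\in C^{0,1}_c(\Omega)$ with $\|\phi\|_{C^{0,1}}\le1$. Such $\phi$ satisfy $|\phi|\le\dist(\cdot,\R^2\setminus\Omega)$. On bounded sets of measures, flat convergence agrees with weak$^*$ convergence in $\Omega$.

\medskip
\paragraph{\bf Partial dislocations and reduced measures.}
Consider the lattice
\[
\Pl=\tfrac1{\sqrt3}\Tl^\perp=\{p\in\R^2: p\cdot t\in\tfrac12\Z\text{ for all }t\in\Tl\}\supset\Tl .
\]
Its six shortest vectors have length $1/\sqrt3$ and will be called \emph{partials}. A \emph{generalized slip} is an antisymmetric map $\Omega^1_\ep\to\ep\Pl$; the definitions of $\mu[\cdot]$ and $F_\ep$ extend to such maps. A generalized slip $\gamma$ is \emph{transversal} if $\gamma(i,j)\cdot(j-i)=0$ on all bonds, that is,
\begin{equation}\label{transv}
\gamma(i,j)=\frac{m_{ij}}{\sqrt3}(j-i)^\perp,\qquad m_{ij}=m_{ji}\in\Z .
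\end{equation}
Adding $\gamma$ to $\sigma$ does not change $F_\ep(u,\sigma)$. Moreover,
\begin{equation}\label{lift}
\text{for every generalized slip $\sigma$ there is a slip $\tilde\sigma$ with $\tilde\sigma-\sigma$ transversal and $|\tilde\sigma|\le2|\sigma|$.}
\end{equation}
Indeed, on a bond with unit direction $t$ take $\tilde\sigma=2(\sigma\cdot t)t'$, where $t'$ is $t$ rotated by $\pi/3$.

We write $\mu\sim\mu'$ if $\mu'-\mu=\mu[\gamma]$ for a transversal $\gamma$. A \emph{reduction} of $\mu$ is any $\mu^\flat\sim\mu$ of least total variation. Reductions exist because their weights lie in $\ep\Pl$. They need not be unique.

\medskip
\paragraph{\bf The regimes and the main results.}
We fix $N_\ep\ge1$ with $\ep N_\ep\to0$, such that either $N_\ep\equiv1$ or $N_\ep\to\infty$, and we set $L_\ep=|\log(\ep N_\ep)|$. We also fix $M_\ep\in(0,\infty]$ with $M_\ep/N_\ep\to\infty$, and call $\mu\in Y_\ep(\Omega)$ \emph{admissible} if
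\[
|\mu|(\Omega)\le\ep M_\ep .
\]
The choice $M_\ep=\infty$ gives the unconstrained model. We assume that the limits
\[
\lambda=\lim_{\ep\to0}\frac{N_\ep}{L_\ep}\in[0,\infty],\qquad
\alpha=\lim_{\ep\to0}\min\Big\{1,\frac{\log(M_\ep/N_\ep)}{L_\ep}\Big\}\in[0,1]
\]
exist. If $N_\ep\equiv1$, we also assume that $\ep M_\ep$ tends to $0$ or to $\infty$. The space $\mathcal X$ of limit measures consists of
\begin{itemize}
\item the finite sums $\sum_kb^k\delta_{x^k}$ with $x^k\in\Omega$ and $b^k\in\Tl$, if $N_\ep\equiv1$ and $\ep M_\ep\to0$;
\item the same sums with $b^k\in\Pl$, if $N_\ep\equiv1$ and $\ep M_\ep\to\infty$;
\item all finite $\R^2$-valued measures on $\Omega$, if $N_\ep\to\infty$.
\end{itemize}
We define two norms on $\R^2$ by
\[
\ffi_0(b)=\frac1{3\pi}\min\Big\{\sum_{i=1}^3|c_i|: c\in\R^3,\ b=c_1e_1+c_2\nu+c_3\eta\Big\},\qquad \ffi_1(b)=\frac1{\sqrt3}\ffi_0(b^\perp),
\]
and join them by the family of norms
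\begin{equation}\label{phia}
\ffi_\alpha=\begin{cases}(1-\frac\alpha3)\,\ffi_0&\text{if }0\le\alpha\le\frac34,\\[2pt]
3(1-\alpha)\,\ffi_0+(4\alpha-3)\,\ffi_1&\text{if }\frac34\le\alpha\le1.\end{cases}
\end{equation}
Finally, let $W(\beta)=\frac12|\operatorname{tr}\beta|^2+|\beta^\sym|^2$ and
\begin{gather*}
\mathcal I(\mu)=\inf\Big\{\int_\Omega W(\beta)\,\ud x:\beta\in L^2(\Omega;\R^{2\times2}),\ \Curl\beta=\mu\Big\},\\
\F(\mu)=\frac{\sqrt3}2\Big(\int_\Omega\ffi_\alpha(\mu)+\lambda\,\mathcal I(\mu)\Big),
\end{gather*}
with the conventions $\inf\emptyset=\infty$ and $0\cdot\infty=\infty\cdot0=0$.

\begin{theorem}\label{main}
Under the assumptions above, we have:
\begin{itemize}
\item[(i)] (Compactness) Let $\mu_\ep$ be admissible, with reductions $\mu_\ep^\flat$. If $\F_\ep(\mu_\ep)\le C\ep^2N_\ep L_\ep$, then a subsequence of $\frac{\mu_\ep^\flat}{\ep N_\ep}$ converges in the flat norm to some $\mu\in\mathcal X$.
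\item[(ii)] ($\Gamma$-liminf inequality) If $\mu_\ep$ are admissible and $\frac{\mu_\ep^\flat}{\ep N_\ep}\fla\mu\in\mathcal X$, then
\[
\liminf_{\ep\to0}\frac{\F_\ep(\mu_\ep)}{\ep^2N_\ep L_\ep}\ge\F(\mu).
\]
\item[(iii)] ($\Gamma$-limsup inequality) If $\mu\in\mathcal X$ and $\F(\mu)<\infty$, there are admissible $\mu_\ep$ such that $\frac{\mu_\ep^\flat}{\ep N_\ep}\fla\mu$ for every choice of the reductions, and
\[
\limsup_{\ep\to0}\frac{\F_\ep(\mu_\ep)}{\ep^2N_\ep L_\ep}\le\F(\mu).
\]
If $\alpha=0$, they can be chosen in $X_\ep(\Omega)$.
\end{itemize}
\end{theorem}

The second result says exactly when the reduction can be omitted, and covers the setting of \cite{ADLPP}.

\begin{theorem}\label{second}
\begin{itemize}
\item[(a)] If $\ep M_\ep^2/N_\ep\to0$, then Theorem \ref{main} holds with $\mu_\ep$ in place of $\mu_\ep^\flat$. Otherwise, statement (i) is false for $\mu_\ep$, even at zero energy.
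\item[(b)] Theorem \ref{main} holds with ``admissible'' replaced by ``in $X_\ep(\Omega)$'', with $\mu_\ep$ in place of $\mu_\ep^\flat$, with $\alpha=0$, and with $b^k\in\Tl$ if $N_\ep\equiv1$.
\end{itemize}
\end{theorem}

\begin{remark}
For $N_\ep\equiv1$, part (b) is \cite[Theorem 1.1]{ADLPP}. For $N_\ep=|\log\ep|$ we have $\lambda=1$, and $\F$ is a strain gradient plasticity energy of the type found in \cite{GLP}. For $\lambda=\infty$, Lemma \ref{rham} shows that $\F(\mu)$ is finite exactly when $\mu=D\omega$ with $\omega\in BV(\Omega)$. A jump of $\omega$ with normal $n$ is then a grain boundary of angle $\theta=\ep N_\ep|[\omega]|$. To leading order its energy per unit length is $\frac{\sqrt3}2\ffi_\alpha(n)\,\ep\theta|\log\theta|$, which is the Read--Shockley law. The angle may vanish arbitrarily slowly.
\end{remark}

\section{Estimates in the continuum}
Set $\psi(b)=\frac1{3\pi}|b|^2$. We denote by $\beta^b$ the equilibrium strain of a dislocation in the plane (see \cite[Section 2]{ADLPP}). It is linear in $b$, smooth away from the origin and homogeneous of degree $-1$, and
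\begin{equation}\label{fund}
\Curl\beta^b=b\delta_0,\qquad\int_{A_{r,R}(0)}W(\beta^b)\,\ud x=\psi(b)\log\frac Rr .
\end{equation}
The first two lemmas are essentially known \cite{GLP,DGP}; we include short proofs.

\begin{lemma}\label{annulus}
There are universal constants $C,K_0$ such that the following holds for every curl free $\beta\in L^2(A;\R^{2\times2})$ with circulation $b$, where $A=A_{r,R}(0)$.
\begin{itemize}
\item[(a)] If $R\ge2r$, then $|b|^2+\int_A|\beta-\omega J|^2\le C\int_AW(\beta)$ for some $\omega\in\R$.
\item[(b)] $\int_AW(\beta)\ge\psi(b)(\log\frac Rr-K_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\rho_0=R$ and $\rho_{h+1}=\max\{\frac23\rho_h,2r\}$, stopping at $2r$. Let $A_h=A_{\rho_h/2,\rho_h}(0)$ and $E_h=\int_{A_h}W(\beta)$. Korn's inequality on two overlapping sectors gives $\omega_h$ with $\int_{A_h}|\beta-\omega_hJ|^2\le CE_h$. Comparing on $A_j\cap A_{j+1}$ we get $\rho_h|\omega_h-\omega_0|\le C\sum_{j\le h}\frac{\rho_h}{\rho_j}\sqrt{E_j}$. By Young's convolution inequality, $\sum\rho_h^2|\omega_h-\omega_0|^2\le C\sum E_h$, so we can take $\omega=\omega_0$. The bound on $b$ follows from $b=\int_{\partial B_\rho}(\beta-\omega J)\tau\,\ud\Huno$.

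(b) We may assume $\Theta:=\log\frac Rr>2$. Take $h$ with $h'\in C_c^\infty(\log r,\log R)$, $0\le h'\le1$, $|h''|\le C$, and $h'=1$ on $[\log r+1,\log R-1]$. Let $\Sigma=\nabla^\perp\nabla^\perp[(b^\perp\cdot x)h(\log|x|)]$, a symmetric field supported in $A$. Integration by parts gives $|\int\beta:\Sigma|=|b|^2\int h'\ge|b|^2(\Theta-2)$. The conjugate of $W$ on symmetric matrices is $W^*(\Sigma)=\frac14|\Sigma^{\rm dev}|^2+\frac1{16}(\operatorname{tr}\Sigma)^2$. Where $h'=1$ it equals $|b|^2|x|^{-2}(\frac12\sin^2\theta+\frac14\cos^2\theta)$, with $\theta$ the angle between $x$ and $b^\perp$. Hence $\int W^*(\Sigma)\le|b|^2(\frac{3\pi}4\Theta+C)$. We conclude by $(\int\beta:\Sigma)^2\le4\int W(\beta)\int W^*(\Sigma)$.
\end{proof}

\begin{lemma}\label{rham}
Let $\mu$ be a finite $\R^2$-valued measure on $\Omega$ and let $e\in L^2(\Omega;\R^{2\times2})$ be symmetric. If $\int\xi\cdot\ud\mu=-\int e:\nabla^\perp\xi$ for all divergence free $\xi\in C_c^\infty(\Omega;\R^2)$, then $\mu=\Curl(e+\omega J)$ for some $\omega\in L^2(\Omega)$.
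\end{lemma}
\begin{proof}
By \eqref{parts}, $\mu-\Curl e\in W^{-1,3/2}(\Omega)$ vanishes on divergence free fields. By the de Rham--Ne\v cas theorem it equals $-\nabla\omega$ with $\omega\in L^{3/2}(\Omega)$. On a bounded connected Lipschitz set, every $\beta\in L^1$ satisfies
\[
\min_{c\in\R}\|\beta-cJ\|_{L^2}\le C\big(\|\beta^\sym\|_{L^2}+\|\Curl\beta\|_{\mathcal M}\big),
\]
where $\|\cdot\|_{\mathcal M}$ is the total variation; see \cite[Theorem 11]{GLP} and \cite[Theorem 1.2]{CG}. Apply this to $e+\omega J$ on each component of $\Omega$.
\end{proof}

In the rest of this section $Z\subset\R^2$ is a set of $n\ge1$ points, $d=\dist(\cdot,Z)$, and all constants are universal. We call $p\in Z$ \emph{$r$-isolated} if no $p'\in Z$ satisfies $\frac r{100}\le|p-p'|\le100r$. In that case $Z\cap B_r(p)$ is the \emph{cluster} of $p$ at scale $r$.

\begin{lemma}\label{count}
Let $n_k$ be the least number of balls of radius $2^k$ needed to cover the points of $Z$ which are not $2^k$-isolated. Then $\sum_{k\in\Z}n_k\le Cn$.
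\end{lemma}
\begin{proof}
Order $Z$ so that $p_l$ is a farthest point from $\{p_1,\dots,p_{l-1}\}$, and let $\rho_l$ be its distance from that set, with $\rho_1=\infty$. The $\rho_l$ are nonincreasing, and for each $t>0$ every point of $Z$ is at distance less than $t$ from $\{p_l:\rho_l\ge t\}$. Let $\frac r{100}\le|p-p'|\le100r$ and $t=\frac r{300}$. Approximating $p$ and $p'$ in this way, we find distinct points $p_h,p_l$, say with $h<l$. Then $t\le\rho_l\le|p_h-p_l|\le101r$ and $|p-p_l|\le101r$. Therefore $n_k\le C\#\{l:2^k/300\le\rho_l\le101\cdot2^k\}$, and we sum over $k$.
\end{proof}

Take a Whitney partition of unity of $\R^2\setminus Z$. It consists of a locally finite family of discs $D_a=B_{d_a/4}(x_a)$ with bounded overlap, where $d_a=d(x_a)$, and of functions $0\le\chi_a\in C_c^\infty(D_a)$ with $\sum\chi_a=1$ and $d_a|\nabla\chi_a|+d_a^2|\nabla^2\chi_a|\le C$. Let $p_a\in Z$ be a nearest point to $x_a$, and let $r_a$ be the power of two in $[d_a,2d_a)$. We call $D_a$ \emph{thin} if $p_a$ is $r_a$-isolated, and we then write $\Cl_a=Z\cap B_{r_a}(p_a)$. Otherwise $D_a$ is \emph{thick}. For each set $\Cl$ which occurs as a cluster we fix a point $p_\Cl\in\Cl$.

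At most $Cn_k$ thick discs have $r_a=2^k$. Hence, by Lemma \ref{count}, the union $H$ of the thick discs satisfies
\begin{equation}\label{thick}
\int_Hd^{-2}\,\ud x\le Cn .
\end{equation}
If two thin discs $D_a,D_{a'}$ meet, then $d_{a'}\le\frac53d_a$, $r_{a'}\le2r_a$ and $|p_a-p_{a'}|\le4r_a$. Thus $\Cl_{a'}\subset\Cl_a$, and by symmetry $\Cl_{a'}=\Cl_a$. Consequently,
\begin{equation}\label{thin}
\text{$\textstyle\sum c_a\chi_a$ is locally constant outside $H\cup Z$ if, for thin discs, $c_a$ depends only on $\Cl_a$.}
\end{equation}

\begin{lemma}\label{interp}
Let $U\supset Z$ be bounded and open, and let $\phi:\R^2\to\R$ be $1$-Lipschitz and zero outside $U$. There is $v\in C_c^\infty(U)$ with $v=\phi$ on $Z$ and $\int|\nabla^2v|^2\le Cn$.
\end{lemma}
\begin{proof}
Let $w=\sum c_a\chi_a$, with $c_a=\phi(p_{\Cl_a})$ for thin discs and $c_a=\phi(p_a)$ for thick ones. All discs close to a point $p\in Z$ are thin, with cluster $\{p\}$. So $w$ extends smoothly to $\R^2$, with $w=\phi$ on $Z$. Since $|c_a-\phi|\le Cd$ on $D_a$, we have $|w-\phi|\le Cd$, $|\nabla w|\le C$ and $|\nabla^2w|\le C/d$. By \eqref{thick} and \eqref{thin}, $\int|\nabla^2w|^2\le Cn$.

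Let $\delta=\dist(\cdot,\R^2\setminus U)$. In a Whitney partition of unity of $U$, at most $Cn$ discs meet $Z$; let $\zeta$ be the sum of the corresponding functions. On these discs $d\le C\delta$, so $|w|\le C\delta$ and $|\nabla^2(\zeta w)|\le|\nabla^2w|+C/\delta$. The integral of $\delta^{-2}$ over each disc is at most $C$. Thus $v=\zeta w$ has the required properties.
\end{proof}

\begin{lemma}\label{korn}
Let $V\subset\R^2$ be open and $s,\ell>0$. Let $\beta$ be square integrable and curl free on $V\cap\{d>s\}$, and let $E$ be the integral of $W(\beta)$ over this set. On $G=\{x:10s<d(x)<\ell,\ \overline B_{6\ell}(x)\subset V\}$ there is a smooth function $\omega$ with
\[
\int_G|\beta-\omega J|^2\,\ud x\le CE,\qquad\int_G|\nabla\omega|\,\ud x\le C\sqrt{nE}.
\]
\end{lemma}
\begin{proof}
We use only the finitely many discs $D_a$ which meet $G$. They satisfy $8s<d_a<\frac43\ell$ and lie in $V\cap\{d>s\}$. Given a cluster $\Cl$, let $d^-$ and $d^+$ be the least and the largest $d_a$ among the thin discs with $\Cl_a=\Cl$. Then $\operatorname{diam}\Cl\le d^-/25$ and $\dist(p_\Cl,Z\setminus\Cl)\ge99d^+$. Hence the annulus $A_\Cl=A_{d^-/2,\,2d^+}(p_\Cl)$ contains all these discs, and every $x\in A_\Cl$ satisfies
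\[
d(x)\ge\tfrac9{10}|x-p_\Cl|>s,\qquad\Cl=Z\cap B_{2d(x)}(x).
\]
In particular the annuli $A_\Cl$ are pairwise disjoint. They lie in $V$, since they meet $G$ and have diameter less than $6\ell$.

For a thin disc, let $\omega_a$ be the constant given by Lemma \ref{annulus}(a) on $A_{\Cl_a}$. For a thick disc, let it be the constant given by Korn's inequality on $D_a$. By bounded overlap, $\sum_a\int_{D_a}|\beta-\omega_aJ|^2\le CE$. This gives the first estimate for $\omega=\sum\omega_a\chi_a$. Write $\beta=\beta^\sym+\vartheta J$. On $G$ we have $\nabla\omega=\sum(\omega_a-\vartheta)\nabla\chi_a$, so that $\int_Gd^2|\nabla\omega|^2\le CE$. The second estimate follows from \eqref{thin}, \eqref{thick} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the main results}
\subsection{Preliminary results}
The first lemma explains formula \eqref{phia}. Let $\mathcal G_\alpha$ be the set of the vectors of $\Tl$ of length $1$ if $\alpha\le\frac34$, and of length $1$ or $\sqrt3$ if $\alpha>\frac34$.

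\begin{lemma}\label{dens}
\begin{itemize}
\item[(a)] We have $\ffi_1\le\psi$ on $\Pl$. Every $b\in\Pl$ is a sum of partials $p_j$ with $\sum\psi(p_j)=\ffi_1(b)$.
\item[(b)] We have $\ffi_\alpha\le\alpha\ffi_1+(1-\alpha)\psi$ on $\Tl$, with equality on $\mathcal G_\alpha$.
\item[(c)] Every $b\in\R^2$ can be written as $c_1b_1+c_2b_2$, with $b_h\in\mathcal G_\alpha$, $c_h\ge0$ and $\ffi_\alpha(b)=\sum c_h\ffi_\alpha(b_h)$. If $b\in\Tl$, the $c_h$ can be taken to be integers.
\end{itemize}
\end{lemma}
\begin{proof}
By symmetry let $b=me_1+n\nu$ with $m\ge n\ge0$. In terms of the adjacent partials $p^\pm=(\frac12,\pm\frac1{2\sqrt3})$ we have $b=(m+2n)p^++(m-n)p^-$. Hence
\[
3\pi\ffi_0(b)=m+n,\qquad9\pi\ffi_1(b)=2m+n,\qquad3\pi\psi(b)=m^2+mn+n^2 .
\]
For (c), use $b=me_1+n\nu$ if $\alpha\le\frac34$, and $b=(m-n)e_1+n(e_1+\nu)$ otherwise. By piecewise linearity in $\alpha$, it suffices to check (b) at $\alpha=0,\frac34,1$. The last case is trivial, and the first two read
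\[
m+n\le m^2+mn+n^2,\qquad m+2n\le m^2+mn+n^2 .
\]
Both hold for integers $m\ge n\ge0$. Both are equalities at $(1,0)$, and the second is also an equality at $(1,1)$. Finally, (a) is the case $\alpha=0$ of (b) and (c), rotated and rescaled.
\end{proof}

\begin{remark}\label{edge}
We interpolate bond fields by the usual edge elements. Given an antisymmetric $z$ and a triangle $T$ with barycentric coordinates $w_i$, set on $T$
\[
\beta[z]=\sum z(i,j)\otimes(w_i\nabla w_j-w_j\nabla w_i),
\]
where the sum runs over the three sides. Then $\beta[z](j-i)=z(i,j)$ along each side $[i,j]$. Hence, in $U_\ep$, $\Curl\beta[z]$ is the function equal to $\ud z(T)/|T|$ on each $T$. Write $z_{ij}=z(i,j)\cdot(j-i)/\ep$. If $\ud z(T)=0$, then $\beta[z]$ is constant on $T$ and, as in \cite[Remark 3.1]{ADLPP},
\begin{equation}\label{cell}
\sum z_{ij}^2=\sqrt3\int_TW(\beta[z])\,\ud x .
\end{equation}
By linearity and scaling, it follows that on every triangle
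\begin{equation}\label{core}
\int_T|\beta[z]^\sym|\,\ud x\le C\ep\Big(|\ud z(T)|+\sum|z_{ij}|\Big).
\end{equation}
\end{remark}

\begin{lemma}\label{compare}
Let $\mu\sim\mu'$ be dislocation measures of generalized slips.
\begin{itemize}
\item[(a)] Let $B\subset U_\ep$ be a closed ball. If both measures vanish on all triangles meeting $\partial B$, then $\mu(B)=\mu'(B)$.
\item[(b)] $\|\mu-\mu'\|_\flt\le C\big(|\mu|(\Omega)+|\mu'|(\Omega)\big)^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\mu'-\mu=\mu[\gamma]$ with $\gamma$ transversal. By \eqref{cell}, $\beta[\gamma]$ is a constant skew matrix on each triangle meeting $\partial B$. These triangles are connected through their sides, and two skew matrices which agree on a side are equal. So $\beta[\gamma]$ is constant near $\partial B$ and has zero circulation.

(b) Let $m=|\mu|(\Omega)+|\mu'|(\Omega)>0$. There are at most $\sqrt3m/\ep$ atoms. Start from the closed balls of radius $\ep$ around them, and repeatedly replace two intersecting balls by one containing both, whose radius is the sum of the two radii. We end with disjoint balls of radii at most $\sqrt3m$. Let $\phi$ be a test function for the flat norm. On a ball contained in $U_\ep$, part (a) applies and $\phi$ oscillates by at most $Cm$. On any other ball $|\phi|\le Cm$. The claim follows.
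\end{proof}

The next estimate replaces the use of \eqref{MS} in \cite[Lemma 3.4]{ADLPP}.

\begin{proposition}\label{binding}
There is $C=C(\Omega)$ such that $\ep^{-1}|\mu^\flat|(\Omega)\le C\big(1+\ep^{-2}\F_\ep(\mu)\big)$ for all $\mu\in Y_\ep(\Omega)$.
\end{proposition}
\begin{proof}
We rescale to unit spacing. The domain becomes $\Omega/\ep$; let $\T$ be its family of triangles and $U$ the interior of their union. Let $\mu=\mu[\sigma]$ and $z=\ud u-\sigma$, and let $F$ be the rescaled energy of $(u,\sigma)$. We must show that $\mu^\flat$ has mass at most $C(1+F)$.

\emph{Step 1: relaxation and duality.} Let $m_*$ be the least mass of $\mu+\mu[\gamma]$ when the coefficients in \eqref{transv} are allowed to be real. Write $\mu(T)=\frac1{\sqrt3}\sum_en_{T,e}\,t_{T,e}^\perp$ with $n_{T,e}\in\Z$, where $e$ runs over the sides of $T$ and $t_{T,e}$ is the counterclockwise unit tangent. Since $\sum_et_{T,e}=0$, the norm of $(\mu+\mu[\gamma])(T)$ is comparable to
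\[
\sum_{e,e'}|(m_e-n_{T,e})-(m_{e'}-n_{T,e'})| .
\]
This sum is unchanged if we replace each $m_e$ by $\lfloor m_e+h\rfloor$ and average over $h\in(0,1)$. Therefore $\mu^\flat$ has mass at most $Cm_*$.

By finite dimensional duality, $m_*=\sum_T\xi_T\cdot\mu(T)$, where $|\xi_T|\le1$ and $\sum_T\xi_T\cdot\ud\gamma(T)=0$ for all $\gamma$ as above. Set $\xi_T=0$ for $T\notin\T$. The constraint says that the normal component of the piecewise constant field $\xi$ is continuous across every bond. Hence $\xi=\nabla^\perp\phi$, where $\phi:\R^2\to\R$ is $1$-Lipschitz, piecewise affine, and constant on each $T\notin\T$.

\emph{Step 2: quantized charges.} Consider the functions $v$ which take a single value on the three vertices of each $T\notin\T$. Let $Iv$ be the piecewise affine interpolation, and put $\Lambda(v)=\sum_{T\in\T}\mu(T)\cdot\nabla^\perp Iv|_T$. Thus $m_*=\Lambda(\phi)$. For a bond $[j,k]$, let $l,l'$ be the other vertices of the two adjacent triangles. The jump of $\nabla^\perp Iv$ across the bond is parallel to it, with modulus $\frac2{\sqrt3}|v(l)+v(l')-v(j)-v(k)|$. Since $\mu(T)=\ud z(T)$, summation by parts gives
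\begin{equation}\label{second-diff}
|\Lambda(v)|\le C\sum_{[j,k]}|z(j,k)\cdot(k-j)|\,|v(l)+v(l')-v(j)-v(k)| .
\end{equation}
For smooth $v$, the last factor is bounded by $C$ times the integral of $|\nabla^2v|$ over the rhombus $ljl'k$. So
\begin{equation}\label{H2}
|\Lambda(v)|\le C\sqrt F\,\|\nabla^2v\|_{L^2}.
\end{equation}
For a node $i\in U$ set $q_i=\sqrt3\,\Lambda(\mathbf 1_{\{i\}})$. This is an integer, because $\nabla^\perp I\mathbf 1_{\{i\}}$ takes values in $\frac2{\sqrt3}\Tl$. By \eqref{second-diff}, $\sum q_i^2\le CF$. Hence $Z=\{i:q_i\ne0\}$ has at most $CF$ points.

\emph{Step 3: conclusion.} The complement of $\Omega/\ep$ has finitely many components, at mutual distance at least $c/\ep$. Every $T\notin\T$ meets one of them, and $\phi$ is constant on the union of the triangles meeting a given component. After adding a constant to $\phi$, these values are at most $C/\ep$ in modulus. Using fixed cut-off functions of $\ep x$, we find a smooth $\phi_1$ with $\phi_1=\phi$ outside $U$, $|\nabla\phi_1|\le C$ and $\|\nabla^2\phi_1\|_{L^2}\le C$.

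Lemma \ref{interp} gives $v\in C_c^\infty(U)$ with $v=\phi-\phi_1$ on $Z$ and $\|\nabla^2v\|_{L^2}^2\le CF$; if $Z=\emptyset$ take $v=0$. Then $\Lambda(\phi-\phi_1)=\frac1{\sqrt3}\sum q_iv(i)=\Lambda(v)$. By \eqref{H2},
\[
m_*=\Lambda(\phi_1)+\Lambda(v)\le C\sqrt F(1+\sqrt F).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We write $N,L,M$ for $N_\ep,L_\ep,M_\ep$. Recall that $\ep N=e^{-L}$ and $L\to\infty$.

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
In (ii) we may pass to a subsequence which attains the lower limit, and assume that this limit is finite. So in both parts $\F_\ep(\mu_\ep)\le C\ep^2NL$. Choose $(u,\sigma)$ with $\mu[\sigma]=\mu_\ep$ and $F_\ep(u,\sigma)\le\F_\ep(\mu_\ep)+\ep^2$, and a transversal $\gamma$ with $\mu^\flat_\ep=\mu[\sigma+\gamma]$. Set
\[
\kappa=\mu^\flat_\ep/\ep,\qquad Z_0=\supp\kappa,\qquad\beta=\beta[(\ud u-\sigma-\gamma)/\ep],
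\]
and let $K$ be the union of the $T\in\T_\ep(\Omega)$ with $\kappa(T)=0$. By Proposition \ref{binding} and \eqref{cell},
\begin{equation}\label{start}
\#Z_0+|\kappa|(\Omega)\le CNL,\qquad\frac{\sqrt3}2\int_KW(\beta)\,\ud x\le\frac{F_\ep(u,\sigma)}{\ep^2}\le CNL .
\end{equation}

\emph{Step 1: removal of neutral clusters.} Consider the scales $r=2^k\in[10\ep,\ep e^{\sqrt L}]$; there are at least $\sqrt L$ of them. For each cluster of $Z_0$ at scale $r$, select one $r$-isolated point $p$ defining it, provided that $\overline B_{2r}(p)\subset U_\ep$. The selected balls $B_{2r}(p)$ are disjoint. On the annuli $A_{r,2r}(p)$ we have $r/2<\dist(\cdot,Z_0)<2r$, so these annuli lie in $K$ and have bounded overlap as $r$ varies. Let $E_k$ be the integral of $W(\beta)$ over those of scale $2^k$. By \eqref{start} and Lemma \ref{count} for $Z_0$, we can fix a scale $r=2^k$ with
\[
n_k+E_k\le CN\sqrt L .
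\]
The circulation of $\beta$ on $A_{r,2r}(p)$ is $\kappa(B_r(p))\in\Pl$. By Lemma \ref{annulus}(a), it is nonzero for at most $CE_k$ selected points. For the other selected points, $\beta-\omega J$ is a gradient on the annulus, with $\omega$ as in that lemma. We extend its potential to $B_{2r}(p)$ in $H^1$, and add $\omega J$ back to the gradient.

This defines a field $\tilde\beta$, equal to $\beta$ outside the modified balls, whose total energy in those balls is at most $CN\sqrt L$. Let $\tilde\kappa$ be $\kappa$ with the atoms in the modified balls removed. Then $\Curl\tilde\beta=\tilde\kappa(T)/|T|$ on each triangle, with no singular part in $U_\ep$.

Put $s=2r$ and $V=\{x\in\Omega:\dist(x,\partial\Omega)>5r\}$. The triangles of the unselected clusters do not meet $V$. Hence there is a set $Z$ of $n\le CN\sqrt L$ points such that every triangle which meets $V$ and is charged by $\tilde\kappa$ lies in $B_s(p)$ for some $p\in Z$. We apply Lemma \ref{korn} to $\tilde\beta$ with $\ell=L^{-2}$, and obtain $G$ and $\omega$ with
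\begin{equation}\label{omega}
\int_G|\tilde\beta-\omega J|^2\,\ud x\le CNL,\qquad\int_G|\nabla\omega|\,\ud x\le CNL^{3/4}.
\end{equation}

\emph{Step 2: ball construction.} Merge the balls $\overline B_{10s}(p)$, $p\in Z$, as in the proof of Lemma \ref{compare}(b). Then dilate all balls about their centers, with radii growing like $e^t$, and merge again whenever two of them touch. This gives families $\B(t)$ of disjoint closed balls for $0\le t\le t_2:=L-2\sqrt L$. Every radius $r(B)$ is at least $10se^t$, and the sum of the radii is at most
\[
10sn\,e^{t_2}\le C\sqrt L\,e^{-\sqrt L}<\ell/2 .
\]
We discard the balls of $\B(t_2)$ not contained in $\{x\in\Omega:\dist(x,\partial\Omega)>7\ell\}$, together with all the earlier balls inside them. For a remaining ball $B$ with center $x_B$, the circulation of $\tilde\beta$ on $\partial B$ is $b(B):=\tilde\kappa(B)\in\Pl$. Set $\hat\kappa=\sum_{B\in\B(t_2)}b(B)\delta_{x_B}$. To pass from $\kappa$ to $\hat\kappa$ we have removed neutral clusters of diameter less than $\ell$, removed atoms within $8\ell$ of $\partial\Omega$, and moved the other atoms by less than $\ell$. Therefore
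\begin{equation}\label{close}
\|\kappa-\hat\kappa\|_\flt\le C\ell NL=o(N).
\end{equation}

Call a \emph{phase} a maximal time interval during which a given ball is only dilated. There are at most $2n$ phases. The open annuli swept during them are disjoint, and their union $S$ lies in $G$. On the set of pairs $(t,B)$ with $B\in\B(t)$, let $\mathfrak m$ be the measure obtained by summing over $B$ and integrating in $t$. Then
\begin{equation}\label{coarea}
\int_Sf\,\ud x=\int r(B)\int_{\partial B}f\,\ud\Huno\,\ud\mathfrak m\qquad\text{for every }f\ge0 .
\end{equation}
Integration by parts gives $\int_{\partial B}\omega J\tau\,\ud\Huno=-\int_{\partial B}\partial_\tau\omega\,J(x-x_B)\,\ud\Huno$. Hence
\[
|b(B)|\le\int_{\partial B}|\tilde\beta-\omega J|\,\ud\Huno+r(B)\int_{\partial B}|\nabla\omega|\,\ud\Huno .
\]
By the Cauchy--Schwarz inequality, \eqref{coarea} and \eqref{omega}, every measurable set $\mathcal N$ of pairs satisfies
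\begin{equation}\label{key}
\int_{\mathcal N}|b(B)|\,\ud\mathfrak m\le C\sqrt{\mathfrak m(\mathcal N)\,NL}+CNL^{3/4}.
\end{equation}

\emph{Step 3: the self-energy.} If $\alpha<1$ let $t_1=\log(M/N)+\sqrt L$, and if $\alpha=1$ let $t_1=t_2$. In both cases $a:=t_1/t_2\to\alpha$. We call a pair $(t,B)$ \emph{bad} if one of the following holds, and \emph{good} otherwise:
\begin{itemize}
\item[(1)] less than $K_0$ units of time have elapsed in its phase;
\item[(2)] $t>t_1$ and $\partial B$ meets $\overline B_s(y)$ for some $y\in Z_0\cup\supp\mu_\ep$.
\end{itemize}
The pairs of type (1) have measure at most $2nK_0$. Type (2) occurs only if $\alpha<1$. For such a pair, $\partial B$ has length at least $s$ inside $B_{2s}(y)$, and $r(B)\ge10se^{t_1}$. By \eqref{coarea} with $f=\mathbf 1_{B_{2s}(y)}$, each $y$ accounts for a measure at most $Ce^{-t_1}$. So the pairs of type (2) have measure at most $C(M+NL)e^{-t_1}\le CN$. By \eqref{key},
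\begin{equation}\label{bad}
\int_{\rm bad}|b(B)|\,\ud\mathfrak m\le CNL^{3/4}.
\end{equation}
On the other hand, Lemma \ref{annulus}(b), applied to each phase, gives
\[
\int_SW(\tilde\beta)\,\ud x\ge\int_{\rm good}\psi(b(B))\,\ud\mathfrak m .
\]
For $t\le t_1$ we use $\psi\ge\ffi_1$ on $\Pl$. For a good pair with $t>t_1$, the circle avoids the modified balls and all triangles charged by $\mu_\ep$ or $\kappa$. Lemma \ref{compare}(a) then gives $b(B)=\kappa(B)=\mu_\ep(B)/\ep\in\Tl$, and we use $\psi\ge\frac1{1-a}(\ffi_a-a\ffi_1)$ from Lemma \ref{dens}(b). For $c\in[0,1]$ put $f_c(t)=\sum_{B\in\B(t)}\ffi_c(b(B))$. Restoring the bad pairs by means of \eqref{bad}, we get
\[
\int_SW(\tilde\beta)\,\ud x\ge\int_0^{t_1}f_1\,\ud t+\frac1{1-a}\int_{t_1}^{t_2}(f_a-af_1)\,\ud t-CNL^{3/4},
\]
where the middle term is absent if $\alpha=1$. Each $f_c$ is nonincreasing, because $\ffi_c$ is a norm. In particular, for $\alpha<1$ we have $\int_0^{t_1}f_1\ge t_1f_1(t_1)\ge\frac a{1-a}\int_{t_1}^{t_2}f_1$. Since $S$ is covered by $K$ and the modified balls, we conclude in all cases that
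\begin{equation}\label{self}
\int_{K\cap S}W(\beta)\,\ud x\ge t_2\int_\Omega\ffi_a(\hat\kappa)-CNL^{3/4}.
\end{equation}

\emph{Step 4: compactness.} By \eqref{start} and \eqref{self}, $|\hat\kappa|(\Omega)\le CN$. Along a subsequence, $\hat\kappa/N$ converges weakly$^*$ to a finite measure $\mu$ on $\Omega$, and $\kappa/N\fla\mu$ by \eqref{close}.

If $N\equiv1$, then $\hat\kappa$ has a bounded number of atoms, with weights in a finite subset of $\Pl$. We may assume that positions and weights converge, so that $\mu=\sum b^k\delta_{x^k}$ with distinct $x^k$ and $b^k\in\Pl$. Suppose also that $\ep M\to0$, and fix $k$ and a small $\rho_0>0$. Consider the balls of $\B(t_2)$, the balls $\overline B_s(y)$ with $y\in Z_0$, and the balls $\overline B_\ep(y)$ with $y\in\supp\mu_\ep$. The sum of their radii is at most $\ell+CLs+\ep M\to0$. Hence some $B=\overline B_\rho(x^k)$ with $\rho\in(\rho_0,2\rho_0)$ has a boundary which avoids them all. By Lemma \ref{compare}(a), $b^k=\hat\kappa(B)=\kappa(B)=\mu_\ep(B)/\ep\in\Tl$. This proves (i).

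\emph{Step 5: the elastic energy.} In (ii), the measure found in Step 4 is the given $\mu$. Along a subsequence, $e_\ep:=(NL)^{-1/2}\beta^\sym\mathbf 1_K$ converges weakly in $L^2(\Omega)$ to some $e$. Since $|S|\to0$, the fields $e_\ep\mathbf 1_{\Omega\setminus S}$ have the same weak limit. By \eqref{start}, \eqref{self} and lower semicontinuity,
\[
\liminf_{\ep\to0}\frac{\F_\ep(\mu_\ep)}{\ep^2NL}\ge\frac{\sqrt3}2\Big(\int_\Omega\ffi_\alpha(\mu)+\int_\Omega W(e)\,\ud x\Big).
\]
It remains to show that $\int_\Omega W(e)\ge\lambda\mathcal I(\mu)$ when $\lambda>0$. By \eqref{core} and \eqref{start}, $\int_{\Omega_\ep\setminus K}|\beta^\sym|\le C\ep NL$. So \eqref{parts} gives, for every divergence free $\xi\in C^\infty_c(\Omega;\R^2)$,
\[
\frac1N\int\xi\cdot\ud\kappa=-\sqrt{\frac LN}\int e_\ep:\nabla^\perp\xi\,\ud x+O(\ep L).
\]
We let $\ep\to0$ and apply Lemma \ref{rham}. If $\lambda<\infty$, we obtain $\mathcal I(\mu)\le\lambda^{-1}\int_\Omega W(e)$. If $\lambda=\infty$, we obtain $\mathcal I(\mu)=0$. This proves (ii).
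\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By a diagonal argument, we may approximate $\mu$ in the flat norm and allow an arbitrarily small excess of energy. We refer to the case $N\equiv1$, $\ep M\to\infty$ as case (P).

\emph{Step 1: approximation.} If $N\equiv1$, Lemma \ref{dens} lets us assume that $\mu=\sum b_k\delta_{x^k}$ with distinct points, where each $b_k$ is a partial in case (P) and belongs to $\mathcal G_\alpha$ otherwise. We then set $\beta_0=0$.

Let $N\to\infty$. Call a measure \emph{polyhedral} if it is a finite sum of constant vectors times $\Huno$ restricted to segments. We claim that it suffices to treat $\mu=\mu_0\llcorner\Omega$, where $\mu_0=\Curl\beta_0$ is polyhedral in $\R^2$, $\beta_0\in L^2_{\rm loc}(\R^2;\R^{2\times2})$, and $\beta_0$ is skew if $\lambda=\infty$, and to reach the energy
\begin{equation}\label{target}
\frac{\sqrt3}2\Big(\int_{\overline\Omega}\ffi_\alpha(\mu_0)+\lambda\int_\Omega W(\beta_0)\,\ud x\Big).
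\end{equation}

If $\lambda=0$, approximate $\mu$ by finitely many atoms, spread them over short segments in $\Omega$, and take $\beta_0=\nabla^\perp\Delta^{-1}\mu_0$.

If $\lambda=\infty$, then $\mathcal I(\mu)=0$. By \eqref{parts} and Lemma \ref{rham}, $\mu=\Curl(\omega J)$ with $\omega\in BV(\Omega)$. Extend $\omega$ to $\R^2$ with compact support and $|D\omega|(\partial\Omega)=0$. By the coarea formula, it is a strict limit of finitely valued functions with polygonal level sets. Reshetnyak's continuity theorem gives the claim.

If $0<\lambda<\infty$, then $\mu\in H^{-1}(\Omega)$. Let $A=\int_\Omega\ffi_\alpha(\mu)$. Let $\mathcal K$ be the convex set of the polyhedral measures $\mu'$, compactly supported in $\Omega$, with $\int\ffi_\alpha(\mu')\le A$. If $A>0$ and $\ffi_\alpha^\circ$ is the dual norm, then for every $\xi\in H^1_0(\Omega;\R^2)$
\[
\langle\mu,\xi\rangle\le A\,\|\ffi_\alpha^\circ(\xi)\|_{L^\infty}\le\sup_{\mu'\in\mathcal K}\langle\mu',\xi\rangle .
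\]
For the first inequality, approximate $\xi$ weakly by test functions with values in the same dual ball; for the second, use short segments and Lebesgue points. By the Hahn--Banach theorem, $\mu$ is an $H^{-1}$ limit of measures $\mu'\in\mathcal K$, and hence also a flat limit. This is trivial if $A=0$. A nearly optimal field for $\mathcal I(\mu)$ is therefore an $L^2(\Omega)$ limit of fields $\beta'$ with $\Curl\beta'=\mu'$. Let $\mu_0$ be $\mu'$ plus one weighted segment inside each bounded component of $\R^2\setminus\overline\Omega$, with weights such that $\beta'-\nabla^\perp\Delta^{-1}\mu_0$ has no periods in $\Omega$. This difference is the gradient of a map in $H^1(\Omega)$. Extending that map to $\R^2$, we obtain an extension $\beta_0$ of $\beta'$. The claim is proved.

By Lemma \ref{dens}(c), and allowing repeated segments $\Gamma_h$, we can write
\[
\mu_0=\sum_hc_hb^h\,\Huno\llcorner\Gamma_h,\qquad\ffi_\alpha(\mu_0)=\sum_hc_h\ffi_\alpha(b^h)\,\Huno\llcorner\Gamma_h,\qquad c_h>0,\quad b^h\in\mathcal G_\alpha .
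\]

\emph{Step 2: a continuum strain.} If $N\to\infty$, cut each $\Gamma_h$ into pieces of length $1/(c_hN)$ and a shorter remainder. Enumerate all the full pieces as $I_k$, and let $b_k$ be the corresponding $b^h$. Choose barycenters $x_k$ with $\dist(x_k,I_k)\le C/N$, such that the balls $B_{2R}(x_k)$, with $R=c/N$, are disjoint and do not meet $\partial\Omega$. This is possible for small $c$, because $\partial\Omega$ is Lipschitz and a ball of radius $1/N$ meets a bounded number of pieces. If $N\equiv1$, take barycenters $x_k\to x^k$ and a small fixed $R$.

If $\alpha=0$, or in case (P), put $a=0$, $\rho=\ep$, $p_{k1}=b_k$ and $y_{k1}=x_k$. Otherwise fix $a\in(0,\alpha)$ and put $\rho=\ep e^{aL}$, so that $\ep\ll\rho\ll R$. In this case split $b_k=\sum_jp_{kj}$ into two or three partials as in Lemma \ref{dens}(a), and choose barycenters $y_{kj}\in B_\rho(x_k)$ at mutual distance at least $\rho/2$. With $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, define
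\[
\beta_1(x)=\sum_k\zeta\Big(\frac{x-x_k}R\Big)\sum_j\beta^{p_{kj}}(x-y_{kj}).
\]
The curl of the $k$-th term is $\sum_jp_{kj}\delta_{y_{kj}}-f_k$, where $f_k$ is supported in $B_R(x_k)$, $|f_k|\le CN^2$ and $\int f_k=b_k$. We now find $g$ such that, for a fixed ball $\Omega'\supset\overline\Omega$,
\begin{equation}\label{field}
\beta:=N\beta_0+\beta_1+g\quad\text{satisfies}\quad\Curl\beta=\sum_{k,j}p_{kj}\delta_{y_{kj}}\ \text{ in }\R^2,\qquad\|g\|^2_{L^2(\Omega')}\le CN .
\end{equation}
If $N\equiv1$, take $g=\sum\nabla^\perp\Delta^{-1}f_k$. If $N\to\infty$, solve the Neumann problem with the zero mean datum $f_k-b_k\Huno\llcorner I_k/\Huno(I_k)$ on $B_{C/N}(x_k)$, and extend the rotated gradient of the solution by zero. By scaling and the trace inequality these fields are bounded in $L^2$, and their supports have bounded overlap. Let $g$ be their sum minus $\nabla^\perp\Delta^{-1}\mu_{\rm rem}$, where $\mu_{\rm rem}$ is the part of $N\mu_0$ coming from the remainders. This last field has squared norm at most $C\log N$ in $L^2(\Omega')$, so \eqref{field} holds.

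\emph{Step 3: the lattice configuration.} Let $\varrho_\ep$ be a standard mollifier supported in $B_{\ep/4}$; note that $\ep/4$ is less than the inradius of the triangles. For a field $f$ and any bond of $\ep\Tl$, put
\[
z_f(i,j)=\int_0^1(f*\varrho_\ep)(i+t(j-i))\,(j-i)\,\ud t .
\]
Then $\ud z_\beta(T)=p_{kj}$ if $x_T=y_{kj}$, and $\ud z_\beta(T)=0$ for all other triangles.

A constant slip on the bonds crossed by a path of adjacent triangles has circulation only at the ends of the path. Using paths from the $x_k$ to infinity, we build an $\ep\Tl$-valued $\sigma'$ with dislocation measure $\ep\sum b_k\delta_{x_k}$ in the plane. Using shortest paths from $x_k$ to $y_{kj}$, we build an $\ep\Pl$-valued $\sigma''$ with $\sum|\sigma''|\le C\ep Ne^{aL}$, such that $\sigma'+\sigma''$ has dislocation measure $\ep\sum p_{kj}\delta_{y_{kj}}$. In case (P) we take instead $\sigma'=0$, and let $\sigma''$ run along half-lines from the $x_k$, so that $\sum_{\Omega^1_\ep}|\sigma''|\le C$.

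The field $\ep z_\beta+\sigma'+\sigma''$ has no circulation, so it equals $\ud u$ for some $u$. Restrict all fields to $\Omega_\ep$, let $\tilde\sigma$ be the slip obtained from $\sigma''$ by \eqref{lift}, and set $\sigma=\sigma'+\tilde\sigma$ and $\mu_\ep=\mu[\sigma]$. The mass of $\mu_\ep$ is at most $C\ep Ne^{aL}$, or at most $C$ in case (P). Hence $\mu_\ep$ is admissible. If $\alpha=0$, then $\sigma''=0$ and \eqref{MS} holds. Moreover,
\[
\mu_\ep\sim\mu_\ep':=\ep\sum_{x_k\in\Omega}\sum_jp_{kj}\delta_{y_{kj}},\qquad|\mu'_\ep|(\Omega)\le C\ep N,\qquad\frac{\mu'_\ep}{\ep N}\fla\mu .
\]
Every reduction of $\mu_\ep$ thus has mass at most $C\ep N$. By Lemma \ref{compare}(b), $\|\mu_\ep^\flat-\mu_\ep'\|_\flt\le C(\ep N)^2=o(\ep N)$, which gives the required convergence.

\emph{Step 4: the energy.} We have $F_\ep(u,\sigma)=\ep^2Q(\beta)$, where $Q$ is the nonnegative quadratic form
\[
Q(f)=\frac1{2\ep^2}\sum_{(i,j)\in\Omega^1_\ep}[z_f(i,j)\cdot(j-i)]^2 .
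\]
The contribution of a bond $(i,j)$ is at most $C\int_{B_{2\ep}(i)}|f^\sym|^2$. Hence $Q(g)\le CN=o(NL)$. By \eqref{cell} and the density of continuous fields, $Q(\beta_0)\to\frac{\sqrt3}2\int_\Omega W(\beta_0)$. If $\lambda=\infty$, then $Q(\beta_0)=0$ exactly.

Only the $k$ with $x_k\in\Omega$ contribute to $Q(\beta_1)$. On $B_{2R}(x_k)$ we have $\delta|\beta_1|+\delta^2|\nabla\beta_1|\le C$, where $\delta$ is the distance from the points $y_{kj}$. The bonds with $\delta\le10\ep$ contribute at most $C$. On the others, replacing the bond average by the values of $\beta_1$ in the adjacent triangles produces errors $C\ep^3/\delta^3$, whose sum is bounded. By \eqref{cell}, the $k$-th contribution is therefore at most $\frac{\sqrt3}2\int_{B_R(x_k)\cap\{\delta>\ep\}}W(\beta_1)+C$.

In $B_{\rho/4}(y_{kj})$, the field $\beta_1$ differs from $\beta^{p_{kj}}(\cdot-y_{kj})$ by at most $C/\rho$. In $A_{2\rho,R/2}(x_k)$, it differs from $\beta^{b_k}(\cdot-x_k)$ by at most $C\rho|x-x_k|^{-2}$. The remaining region carries bounded energy. By \eqref{fund}, the last integral is at most
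\[
\sum_j\psi(p_{kj})\log\frac\rho\ep+\psi(b_k)\log\frac R\rho+C\le L\big(a\ffi_1(b_k)+(1-a)\psi(b_k)\big)+C .
\]
In case (P) the bracket is $\psi(b_k)=\ffi_1(b_k)$. In the other cases, by Lemma \ref{dens}(b), it tends to $\ffi_\alpha(b_k)$ as $a\to\alpha$. If $N\to\infty$, the segment $\Gamma_h$ produces at most $c_hN(\Huno(\Gamma_h\cap\overline\Omega)+o(1))$ points $x_k\in\Omega$.

Finally, the mixed terms involving $g$ are $o(NL)$ by the Cauchy--Schwarz inequality. The mixed term between $N\beta_0$ and $\beta_1$ is at most
\[
CN\sqrt{NL}\,\|\beta_0^\sym\|_{L^2(\bigcup_kB_{2R}(x_k))}.
\]
It vanishes if $N\equiv1$ or $\lambda=\infty$. Otherwise it is $o(NL)$, since $N\le CL$ and the balls have total area at most $C/N$. Letting $\ep\to0$ and then $a\to\alpha$, we reach $\F(\mu)$ if $N\equiv1$, and \eqref{target} if $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
\begin{proof}[Proof of Theorem \ref{second}(a)]
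By Lemma \ref{compare}(b), admissible measures satisfy $\|\mu_\ep-\mu_\ep^\flat\|_\flt\le C\ep^2M^2$. This is $o(\ep N)$ if $\ep M^2/N\to0$, which proves the first assertion.

Suppose instead that $\ep M^2/N$ is bounded away from zero along a subsequence. Fix $x_0\in\Omega$ and let $\rho=c\sqrt{\ep N}$, so that $\ep\ll\rho\ll1$. Set $\gamma(i,j)=\sqrt3(j-i)^\perp$ if $i,j\in B_\rho(x_0)$, and $\gamma(i,j)=0$ otherwise. This field is transversal and $\ep\Tl$-valued, so $\mu_\ep=\mu[\gamma]\in Y_\ep(\Omega)$ has zero energy. Only triangles meeting $\partial B_\rho(x_0)$ are charged. Hence $|\mu_\ep|(\Omega)\le C\rho\le\ep M$ for small $c$. The field $\beta[\gamma]$ is bounded, equals $\sqrt3J$ in $B_{\rho-\ep}(x_0)$, and vanishes outside $B_{\rho+\ep}(x_0)$. Since $\|\mu_\ep+\Curl\beta[\gamma]\|_\flt\le C\ep\rho$, we obtain
\[
\frac{\mu_\ep}{\ep N}\to\sqrt3\,\pi c^2\,\nabla\delta_{x_0}\qquad\text{in the sense of distributions.}
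\]
This limit is not a measure, so (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(b)]
Take $M=NL^2$. Then $\alpha=0$, $\ep M\to0$ and $\ep M^2/N=L^4e^{-L}\to0$. By \cite[Lemma 3.4]{ADLPP}, every $\mu\in X_\ep(\Omega)$ satisfies $\ep^{-1}|\mu|(\Omega)\le C\ep^{-2}\F_\ep(\mu)$. So measures in $X_\ep(\Omega)$ with energy at most $C\ep^2NL$ are admissible for small $\ep$. The claim follows from part (a) and the last assertion of Theorem \ref{main}(iii).
\end{proof}

\section{Interpretation of the result and borderline cases}\label{final}
The integers $q_i$ in the proof of Proposition \ref{binding} depend only on the elongations of the bonds, and can be read as linearized disclination charges. A partial carries the charges $+1$ and $-1$ at the two ends of a bond. A unit Burgers vector carries the charges $\pm(2,-1,-1)$ at the vertices of its triangle, so it consists of two such dipoles. Assumption \eqref{MS} keeps the two dipoles together. A bound on the number of dislocations lets them separate over a fraction $\alpha$ of the logarithmic range of scales. For $\alpha>\frac34$ it becomes favorable to form Burgers vectors of length $\sqrt3$ and to split them into three equal partials. This is the origin of the second line of \eqref{phia}.

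Two borderline cases are left open. If $N_\ep\equiv1$ and $\ep M_\ep$ has a finite positive limit, comparison with Theorem \ref{main} gives compactness, the lower bound with $\ffi_1$, and its sharpness for Burgers vectors in $\Tl$. We have not determined which measures with Burgers vectors in $\Pl$ can be reached. If $\ep N_\ep$ does not tend to zero, the misorientations are finite and $L_\ep$ no longer diverges. One then expects an interfacial energy given by a cell formula, as in \cite{FGS}, and our argument does not identify it.

\end{document}
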